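\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\su}{\subseteq}
\newcommand{\om}{\omega}
\newcommand{\sm}{\setminus}
\newcommand{\N}{\mathcal N}
\newcommand{\J}{\mathcal J}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}

\begin{document}

\title{Countable monotonically Lindel\"of spaces may all be metrizable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A space is \emph{monotonically Lindel\"of} if countable open
refinements can be assigned to all of its open covers in a way that
preserves the relation of refinement.

Martin's Axiom for $\aleph_1$ dense sets is shown to imply that every
countable regular monotonically Lindel\"of space is metrizable. This
answers a question of Levy and Matveev, who gave counterexamples under
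CH. Under the Proper Forcing Axiom, every monotonically Lindel\"of
$T_1$ space of countable tightness is first countable.
\end{abstract}

\section{Introduction}

A family of sets $\U$ \emph{refines} a family $\V$ if each member of
$\U$ is a subset of some member of $\V$. A space $X$ is
\emph{monotonically Lindel\"of} if there is an operator $r$ which
assigns to each open cover $\U$ of $X$ a countable open cover $r(\U)$
refining $\U$, in such a way that $r(\U)$ refines $r(\V)$ whenever $\U$
refines $\V$. A space with a countable base has such an operator: let
$r(\U)$ consist of the basic sets that lie inside members of $\U$.

The notion is due to Matveev, and was studied for ordered spaces by
Bennett, Lutzer and Matveev \cite{BLM}. Gruenhage \cite{G} proved that
compact Hausdorff monotonically Lindel\"of spaces are first countable.
Levy and Matveev \cite{LM1} showed that a countable space need not be
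monotonically Lindel\"of, and that under the Continuum Hypothesis there
are countable monotonically Lindel\"of spaces which are not second
countable. They asked whether it is consistent that every countable
regular monotonically Lindel\"of space is metrizable; see
\cite{LM1,LM2}.

The answer is yes, so the statement is independent of ZFC. Each of
$\mathrm{MA}_{\aleph_1}$ and the Open Coloring Axiom implies that all
separable regular monotonically Lindel\"of spaces are first countable
(Theorem \ref{ma}). Under the Proper Forcing Axiom, countable tightness
is enough for the same conclusion (Theorem \ref{pfa}). On the other
hand, Martin's Axiom for posets with Knaster's property, together with
the failure of CH, is not enough even for countable topological groups
(Theorem \ref{group}).

\subsection{Notation and preliminaries}

All spaces are $T_1$. When a point $p\in X$ has been fixed, $\N$
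denotes the family of its open neighborhoods. The space has
\emph{countable tightness at $p$} if every set with $p$ in its closure
has a countable subset with $p$ in its closure.

A poset has \emph{property K} if each uncountable set of conditions has
an uncountable subset whose members are pairwise compatible. The
statement that every ccc poset has property K is denoted by
$\mathcal K_2$. It is a standard consequence of
$\mathrm{MA}_{\aleph_1}$ \cite{Kunen}.

The axiom OCA of \cite{T} says that if $Y$ is a separable metric space
and $R\su[Y]^2$ is open, then either $[Z]^2\su R$ for some uncountable
$Z\su Y$, or $Y$ is a countable union of sets $Z$ with
$[Z]^2\cap R=\emptyset$. The axiom PFA says that for any $\aleph_1$
dense subsets of a proper poset there is a filter meeting all of them.
Both $\mathrm{MA}_{\aleph_1}$ and OCA are consistent relative to ZFC,
and PFA is consistent relative to a supercompact cardinal.

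The operator $r$ enters the proofs of first countability only through
the next lemma.

\begin{lemma}\label{shrink}
Let $X$ be monotonically Lindel\"of and let $p\in X$. There is a
function $s:\N\to\N$ such that $s(U)\su U$ for all $U$, and
\begin{itemize}
\item[$(*)$] for every sequence $\langle U_\alpha:\alpha<\om_1\rangle$
in $\N$ there are $\alpha<\beta$ with $s(U_\beta)\su U_\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
For $U\in\N$ consider the open cover $\mathcal C_U=\{U,X\sm\{p\}\}$,
and let $s(U)$ be a member of $r(\mathcal C_U)$ which contains $p$.
Since $r(\mathcal C_U)$ refines $\mathcal C_U$, we have $s(U)\su U$.

Given $\langle U_\alpha:\alpha<\om_1\rangle$, put
$\mathcal C=\{U_\alpha:\alpha<\om_1\}\cup\{X\sm\{p\}\}$. Each member of
$r(\mathcal C)$ which contains $p$ is a subset of some $U_\alpha$. As
$r(\mathcal C)$ is countable, there is $\beta<\om_1$ such that these
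indices $\alpha$ can all be taken below $\beta$. The cover
$\mathcal C_{U_\beta}$ refines $\mathcal C$, so $s(U_\beta)\su W$ for
some $W\in r(\mathcal C)$. Then $p\in W$, and therefore
$W\su U_\alpha$ for some $\alpha<\beta$.
\end{proof}

\section{Countable and separable spaces}

The plan is to choose neighborhoods $U_\alpha$ with
$s(U_\alpha)\not\su U_\beta$ for $\alpha<\beta$, and then to thin out
the sequence until the same holds for $\alpha>\beta$. The poset which
does the thinning is of the kind used to specialize gaps and towers;
compare \cite{BC}.

\begin{lemma}\label{ccc}
Let $D$ be a countable set, and let $A_\alpha,B_\alpha\su D$
$(\alpha<\om_1)$ satisfy $A_\alpha\not\su B_\beta$ whenever
$\alpha<\beta$. Let $\mathbb P$ consist of the finite sets $F\su\om_1$
such that
\[
A_\beta\not\su B_\alpha\quad\text{for all }\alpha<\beta\text{ in }F,
\]
ordered by reverse inclusion. Then $\mathbb P$ is ccc.
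\end{lemma}

\begin{proof}
Let uncountably many conditions be given. We may assume that they form
a $\Delta$-system of sets of the same size. Membership in $\mathbb P$
is decided by pairs, so two of these conditions are compatible as soon
as their parts outside the root are. After removing the root and
thinning out, we therefore have conditions
\[
F_\xi=\{F_\xi(i):i<n\}\qquad(\xi<\om_1)
\]
with $n\ge1$ and $\max F_\xi<\min F_\eta$ for $\xi<\eta$. We must find
two that are compatible.

For each matrix $w=(w_{ij})\in D^{n\times n}$ define
\begin{align*}
L_w&=\{\xi<\om_1: w_{ij}\in A_{F_\xi(i)}\text{ for all }i,j<n\},\\
R_w&=\{\xi<\om_1: w_{ij}\notin B_{F_\xi(j)}\text{ for all }i,j<n\}.
\end{align*}
There are only countably many matrices. Hence we can fix $\xi<\eta$
lying outside all of those sets $L_w$ and $R_w$ that are countable. For
$i,j<n$ we have $F_\xi(i)<F_\eta(j)$, so we may pick
\[
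w_{ij}\in A_{F_\xi(i)}\sm B_{F_\eta(j)}.
\]
For this matrix $\xi\in L_w$ and $\eta\in R_w$. Thus both $L_w$ and
$R_w$ are uncountable.

Now take $\xi'\in R_w$ and $\eta'\in L_w$ with $\xi'<\eta'$. For all
$i,j<n$ the point $w_{ij}$ belongs to
$A_{F_{\eta'}(i)}\sm B_{F_{\xi'}(j)}$. So
$F_{\xi'}\cup F_{\eta'}\in\mathbb P$.
\end{proof}

\begin{lemma}\label{trace}
Assume $\mathcal K_2$ or OCA. Let $X$ be monotonically Lindel\"of, let
$p\in X$, and let $D\su X$ be countable. Then there is a countable
$\V\su\N$ such that every $U\in\N$ includes $V\cap D$ for some
$V\in\V$.
\end{lemma}

\begin{proof}
Let $s$ be given by Lemma \ref{shrink}, and suppose that there is no
such $\V$. We can then choose $U_\beta\in\N$ by recursion on
$\beta<\om_1$ so that $s(U_\alpha)\cap D\not\su U_\beta$ for all
$\alpha<\beta$. Put
\[
A_\alpha=s(U_\alpha)\cap D,\qquad B_\alpha=U_\alpha\cap D,
\]
and let $\mathbb P$ be the ccc poset of Lemma \ref{ccc}. Every
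singleton is a condition.

It suffices to find an uncountable $Z\su\om_1$ all of whose pairs
belong to $\mathbb P$. Indeed, then $s(U_\beta)\not\su U_\alpha$ for
all $\alpha<\beta$ in $Z$, and the increasing enumeration of $Z$ gives
a sequence that violates $(*)$.

Under $\mathcal K_2$, we obtain $Z$ by applying property K to the
singletons.

Under OCA, identify $\alpha$ with the point $(A_\alpha,B_\alpha)$ of
$2^D\times2^D$. These points are distinct, because for $\alpha<\beta$
the set $A_\alpha$ is included in $B_\alpha$ and not in $B_\beta$. A
pair $\{\alpha,\beta\}$ belongs to $\mathbb P$ exactly when both
$A_\alpha\not\su B_\beta$ and $A_\beta\not\su B_\alpha$. This is an
open set of pairs. Since $\mathbb P$ is ccc, every uncountable subset
of $\om_1$ includes such a pair. So the second alternative of OCA is
impossible, and the first provides $Z$.
\end{proof}

\begin{theorem}\label{ma}
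Assume $\mathrm{MA}_{\aleph_1}$, or just $\mathcal K_2$, or OCA. Then:
\begin{enumerate}
\item[(1)] every countable monotonically Lindel\"of space is second
countable, and so is metrizable if it is regular;
\item[(2)] every separable regular monotonically Lindel\"of space is
first countable;
\item[(3)] every separable monotonically Lindel\"of topological group
is metrizable.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), Lemma \ref{trace} with $D=X$ gives a countable base at each
point. The union of these is a countable base for $X$. If $X$ is
regular, Urysohn's metrization theorem applies.

For (2), let $D$ be countable and dense, let $p\in X$, and take $\V$
from Lemma \ref{trace}. Given $U\in\N$, choose $W\in\N$ with
$\overline W\su U$, and then $V\in\V$ with $V\cap D\su W$. Since $V$ is
open and $D$ is dense,
\[
V\su\overline{V\cap D}\su\overline W\su U.
\]
Thus $\V$ is a base at $p$.

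Part (3) follows from (2) and the Birkhoff--Kakutani theorem that first
countable $T_1$ groups are metrizable.
\end{proof}

\section{Spaces of countable tightness}

Without a countable dense set, the counting of matrices in Lemma
\ref{ccc} is not available. In its place we use Todor\v cevi\'c's
method of elementary submodels as side conditions \cite{T}.

In the next two lemmas $X$ is a space which has countable tightness at
$p$ and has no countable base at $p$, and $s:\N\to\N$ is an arbitrary
function. Call a family $\U\su\N$ \emph{bounded} if some $W\in\N$ is
included in all members of $\U$. Let $\J$ be the $\sigma$-ideal of
countable unions of bounded families. Since there is no countable base
at $p$, we have $\N\notin\J$.

\begin{lemma}\label{ideal}
\begin{enumerate}
\item[(1)] Every unbounded family has a countable unbounded subfamily.
\item[(2)] If $\E\su\N$ and $\E\notin\J$, then the family
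\[
b(\E)=\bigl\{U\in\N:\{V\in\E:s(V)\not\su U\}\in\J\bigr\}
\]
is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
A family $\U$ is unbounded exactly when $p$ lies in the closure of
$\bigcup_{U\in\U}(X\sm U)$. So (1) follows from countable tightness.

If $b(\E)$ were unbounded, it would have a countable unbounded
subfamily $\U$. For each $V\in\E$ there would be $U\in\U$ with
$s(V)\not\su U$. Hence
\[
\E=\bigcup_{U\in\U}\{V\in\E:s(V)\not\su U\}\in\J,
\]
a contradiction.
\end{proof}

Fix a regular cardinal $\theta$ so large that $s$ and the power set of
$\N^{<\om}$ belong to $H_\theta$. By a \emph{model} we mean a countable
$M\prec H_\theta$ with $\N,s,\J\in M$. For models, $M\in N$ implies
$M\su N$. Let $\mathbb Q$ consist of the finite sets
\[
q=\{(M_i,U_i):i<n\},
\]
where each $M_i$ is a model, each $U_i\in\N$, and
\begin{enumerate}
\item[(a)] $U_i\notin\bigcup(\J\cap M_i)$ for $i<n$;
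\item[(b)] $M_i\in M_j$ and $U_i\in M_j$ for $i<j<n$;
\item[(c)] $s(U_j)\not\su U_i$ for $i<j<n$.
\end{enumerate}
The order is reverse inclusion.

\begin{lemma}\label{proper}
\begin{enumerate}
\item[(1)] If $q\in\mathbb Q$ and $M$ is a model with $q\in M$, then
$q\cup\{(M,U)\}\in\mathbb Q$ for some $U$.
\item[(2)] $\mathbb Q$ is proper.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $q=\{(M_i,U_i):i<n\}$, and for $k\le n$ put
\[
\E_k=\{V\in\N:s(V)\not\su U_i\text{ for all }i<k\}.
\]
We check by induction that $\E_k\notin\J$. This holds for $\E_0=\N$.
Suppose that $k<n$ and $\E_k\notin\J$. By (b) we have $\E_k\in M_k$, so
$b(\E_k)\in\J\cap M_k$ by Lemma \ref{ideal}(2). By (a),
$U_k\notin b(\E_k)$, which says precisely that $\E_{k+1}\notin\J$.

Since $M$ is countable, $\bigcup(\J\cap M)\in\J$. Any
$U\in\E_n\sm\bigcup(\J\cap M)$ is as required.

(2) Let $M^*$ be a countable elementary submodel of a sufficiently
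large $H_\chi$, containing $\mathbb Q,H_\theta,\N,s$ and $\J$, and let
$q\in\mathbb Q\cap M^*$. Then $M=M^*\cap H_\theta$ is a model which
contains $q$. By (1) there is a condition $q^*=q\cup\{(M,U)\}$. We show
that $q^*$ is $(M^*,\mathbb Q)$-generic. So let $\mathcal D\in M^*$ be
dense and open, and let $t\le q^*$. We may assume $t\in\mathcal D$, and
we must find a member of $\mathcal D\cap M^*$ compatible with $t$.

Write
\[
t=t_0\cup\{(N_k,V_k):k<n\},\qquad M=N_0\in N_1\in\dots\in N_{n-1},
\]
where $t_0$ consists of the pairs whose models precede $M$. By (b),
$t_0\in M$. Let $T_n$ be the set of all
$\langle V'_0,\dots,V'_{n-1}\rangle\in\N^n$ for which there are models
$N'_0\in\dots\in N'_{n-1}$ with $t_0\in N'_0$ and
\[
t_0\cup\{(N'_k,V'_k):k<n\}\in\mathcal D.
\]
By downward recursion on $k<n$ define
\[
T_k=\bigl\{\sigma\in\N^k:
\{V\in\N:\sigma^\frown V\in T_{k+1}\}\notin\J\bigr\}.
\]
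Each $T_k$ belongs to $M^*\cap H_\theta=M$, and hence to every $N_j$.

We claim that $\langle V_i:i<k\rangle\in T_k$ for all $k\le n$. For
$k=n$ this is witnessed by $t$. If it holds for $k+1$, then the family
\[
\{V\in\N:\langle V_i:i<k\rangle^\frown V\in T_{k+1}\}
\]
belongs to $N_k$ and has $V_k$ as a member. By (a) it is not in $\J$,
which is the claim for $k$. In particular, the empty sequence is in
$T_0$.

Let $W=\bigcap_{k<n}s(V_k)\in\N$. We choose $V'_k\in M$ for $k<n$ so
that
\[
W\not\su V'_k\quad\text{and}\quad\langle V'_i:i\le k\rangle\in T_{k+1}.
\]
Suppose that $\sigma=\langle V'_i:i<k\rangle\in T_k\cap M$ has been
chosen. The family $\{V:\sigma^\frown V\in T_{k+1}\}$ belongs to $M$
and is not in $\J$, so it is unbounded. By Lemma \ref{ideal}(1) and
elementarity it has a countable unbounded subfamily $\U\in M$. Then
$\U\su M$. As $\U$ is unbounded, some $V'_k\in\U$ does not include $W$.

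We now have $\langle V'_k:k<n\rangle\in T_n\cap M$. By elementarity
this is witnessed by a condition
\[
t'=t_0\cup\{(N'_k,V'_k):k<n\}\in\mathcal D\cap M^*.
\]
Since $t'\in M$, the union $t'\cup t$ satisfies (a) and (b). The only
new instances of (c) are $s(V_j)\not\su V'_k$ for $j,k<n$. They hold
because $W\su s(V_j)$ and $W\not\su V'_k$. So $t'$ and $t$ are
compatible.
\end{proof}

\begin{theorem}\label{pfa}
Assume PFA. A monotonically Lindel\"of space has a countable base at
every point at which it has countable tightness. In particular, for
monotonically Lindel\"of spaces, countable tightness, sequentiality and
first countability are equivalent.
\end{theorem}

\begin{proof}
Suppose that $p$ is a point of countable tightness with no countable
base. Take $s$ from Lemma \ref{shrink} and form $\mathbb Q$. By Lemma
\ref{proper}(1), for each $\xi<\om_1$ the conditions in which some
model contains $\xi$ form a dense set. By Lemma \ref{proper}(2) and PFA
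there is a filter $G$ meeting all of these sets.

The models occurring in $\bigcup G$ are well-ordered by $\in$. They are
countable and they cover $\om_1$, so there are uncountably many of
them. List the first $\om_1$ pairs of $\bigcup G$ in increasing order
as $\langle(M_\alpha,U_\alpha):\alpha<\om_1\rangle$. Any two of these
pairs lie in a common condition, so (c) gives
$s(U_\beta)\not\su U_\alpha$ for all $\alpha<\beta$. This contradicts
$(*)$.

The last assertion follows, since first countable spaces are sequential
and sequential spaces have countable tightness.
\end{proof}

\section{The group}

It remains to see that the poset of Lemma \ref{ccc} cannot be replaced
by one with property K. The example is in the spirit of the CH examples
of \cite{LM1}. It also makes the proof of independence self-contained.

For $f,g\in\om^\om$, write $f<^*g$ if $f(n)<g(n)$ for all but finitely
many $n$, and $f\le g$ if $f(n)\le g(n)$ for all $n$. The least size of
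a $<^*$-unbounded subset of $\om^\om$ is $\mathfrak b$. Following the
terminology used for towers in \cite{BC}, call a $<^*$-increasing
sequence $\langle f_\alpha:\alpha<\om_1\rangle$ \emph{Suslin} if every
uncountable subset of $\om_1$ has elements $\alpha<\beta$ with
$f_\alpha\le f_\beta$. Part (1) of the next lemma is due to
Todor\v cevi\'c \cite{T}, and part (2) is a standard preservation
argument.

\begin{lemma}\label{suslin}
\begin{enumerate}
\item[(1)] If $\mathfrak b=\aleph_1$, there is a Suslin sequence.
\item[(2)] A Suslin sequence remains Suslin after forcing with a poset
that has property K.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\langle f_\alpha:\alpha<\om_1\rangle$ be a $<^*$-increasing
unbounded sequence of increasing functions, and let $A\su\om_1$ be
uncountable. Choose $\delta<\om_1$ such that every finite initial
segment of a function $f_\beta$ with $\beta\in A$ is an initial segment
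of some $f_\alpha$ with $\alpha\in A\cap\delta$. Next choose $k$ and an
uncountable $B\su A\sm(\delta+1)$ such that $f_\delta(n)\le f_\beta(n)$
for all $\beta\in B$ and $n\ge k$.

The set $\{f_\beta:\beta\in B\}$ is unbounded, so there is a least $l$
for which $\{f_\beta(l):\beta\in B\}$ is infinite. These functions have
only finitely many restrictions to $l$. So for some $\sigma\in\om^l$
the set $\{f_\beta(l):\beta\in B,\ \sigma\su f_\beta\}$ is infinite.

Take $\alpha\in A\cap\delta$ with $\sigma\su f_\alpha$, and take
$m\ge k,l$ such that $f_\alpha(n)\le f_\delta(n)$ for all $n\ge m$.
Finally take $\beta\in B$ with $\sigma\su f_\beta$ and
$f_\beta(l)\ge f_\alpha(m)$. The functions $f_\alpha$ and $f_\beta$
agree below $l$. For $l\le n\le m$ we have
\[
f_\alpha(n)\le f_\alpha(m)\le f_\beta(l)\le f_\beta(n),
\]
and for $n\ge m$ we have $f_\alpha(n)\le f_\delta(n)\le f_\beta(n)$.
Thus $f_\alpha\le f_\beta$.

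(2) Suppose that $q$ forces $\dot A$ to be an uncountable subset of
$\om_1$. For uncountably many $\alpha$ there is $q_\alpha\le q$ which
forces $\alpha\in\dot A$. By property K we may assume that these
$q_\alpha$ are pairwise compatible. Among their indices there are
$\alpha<\beta$ with $f_\alpha\le f_\beta$. A common extension of
$q_\alpha$ and $q_\beta$ forces both indices into $\dot A$.
\end{proof}

\begin{lemma}\label{base}
Suppose that $X$ has a base $\B$ such that for every sequence
$\langle B_\xi:\xi<\om_1\rangle$ in $\B$ there are $\xi<\eta$ with
$B_\eta\su B_\xi$. Then $X$ is monotonically Lindel\"of.
\end{lemma}

\begin{proof}
For an open cover $\U$, let $\B(\U)$ be the cover consisting of those
members of $\B$ that are included in a member of $\U$. There is a
countable $r(\U)\su\B(\U)$ such that $\B(\U)$ refines $r(\U)$.
Otherwise we could choose $B_\eta\in\B(\U)$ for $\eta<\om_1$, none of
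them included in an earlier one.

Clearly $r(\U)$ is an open cover which refines $\U$. If $\U$ refines
$\V$, then $r(\U)\su\B(\U)\su\B(\V)$, and $\B(\V)$ refines $r(\V)$.
\end{proof}

\begin{theorem}\label{group}
If there is a Suslin sequence, then there is a countable Hausdorff
topological group which is monotonically Lindel\"of and not metrizable.
Such a group therefore exists if $\mathfrak b=\aleph_1$. Its existence
is also consistent with $2^{\aleph_0}=\aleph_2$ and Martin's Axiom for
posets with property K.
\end{theorem}

\begin{proof}
Let $\langle f_\alpha:\alpha<\om_1\rangle$ be Suslin, and let $G$ be
the group of finite subsets of $\om\times\om$ under symmetric
difference. For $\alpha<\om_1$ and $k<\om$, let $H_{\alpha,k}$ be the
subgroup consisting of the finite subsets of
\[
\{(n,m):n\ge k\text{ and }m\ge f_\alpha(n)\}.
\]
If $\alpha\le\beta$, then $H_{\alpha,k}\cap H_{\beta,l}$ includes
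$H_{\beta,j}$ for all large $j$. The intersection of all these
subgroups is trivial. So their cosets form a base $\B$ for a Hausdorff
group topology on $G$.

If $\alpha<\beta$, then $\{(n,f_\alpha(n))\}$ belongs to
$H_{\alpha,k}\sm H_{\beta,0}$ for all large $n$. Hence no countable
collection of the subgroups $H_{\alpha,k}$ is a base at the identity,
and $G$ is not metrizable.

Now let $B_\xi=g_\xi+H_{\alpha_\xi,k_\xi}$ for $\xi<\om_1$. Passing to
an uncountable subsequence, we may assume that $g_\xi$ and $k_\xi$ do
not depend on $\xi$, and that $\alpha_\xi$ is either constant or
strictly increasing. In both cases there are $\xi<\eta$ with
$f_{\alpha_\xi}\le f_{\alpha_\eta}$, and then $B_\eta\su B_\xi$. By
Lemma \ref{base}, $G$ is monotonically Lindel\"of.

The second assertion follows from Lemma \ref{suslin}(1). For the third,
start with a model of GCH, where there is a Suslin sequence. Martin's
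Axiom for posets with property K, together with
$2^{\aleph_0}=\aleph_2$, is forced by a finite support iteration which
itself has property K \cite{KT}. By Lemma \ref{suslin}(2) the sequence
is still Suslin in the extension.
\end{proof}

\end{document}
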